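\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Gauge-invariant dressings and the interquark energy with dynamical quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy of a static quark-antiquark pair dressed by an
arbitrary functional of the gauge field, in Hamiltonian $SU(N)$ lattice
QCD with dynamical quarks. We prove that at strong coupling this energy
grows linearly with the separation, although the static potential is
screened. Among unitary dressings, which include all those obtained by
gauge fixing, a shortest Wilson line is asymptotically optimal for all
quark masses and chemical potentials. In a $CT$-invariant vacuum it is
asymptotically optimal within a factor of two among all dressings. This
proves, at strong coupling, the conjecture of Greensite and Matsuyama
that QCD has separation-of-charge confinement. No mass gap is assumed,
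and massless quarks are included.
\end{abstract}
\pacs{11.15.Ha, 11.15.Me, 12.38.Aw}
\maketitle

\section{INTRODUCTION}

Gauss's law does not allow a charged particle to appear alone. As Dirac
explained for electrodynamics \cite{Dirac}, it must be accompanied by a
cloud, or dressing, which restores gauge invariance. For a static quark
and antiquark with a cloud made of gauge fields, the state is
\begin{equation}
\bar q(x)\,V(x,y;A)\,q(y)\,|0\rangle , \label{state}
\end{equation}
where $V$ transforms like a Wilson line. There are infinitely many such
$V$, and the energy $\Delta_V$ of the state above the vacuum depends on
the choice. In a pure gauge theory the infimum of these energies is the
static potential. In QCD the static potential is flat at large
distances, because the sources bind to dynamical quarks. But $V$
contains no quark fields, and one would like to know whether a suitably
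chosen cloud of gluons can imitate this screening.

Earlier work has mostly dealt with particular dressings. Gaete
\cite{Gaete} constructed path-dependent gauge-invariant fields in pure
Yang-Mills theory, and found at order $g^2$ that the corresponding state
has the energy $\frac12g^2C_2(F)\,k\,|x-y|$, with $k=\delta^{(2)}(0)$.
Higher orders were left open. Lavelle and McMullan \cite{LM} obtained the
antiscreening part of the $g^4$ potential from the Coulomb dressing, and
Zwanziger \cite{Zwanziger} showed that the color-Coulomb potential bounds
the static potential from above. The question for all dressings at once
was raised by Greensite and Matsuyama \cite{GM1}. They say that a theory
has \emph{separation-of-charge} ($S_c$) \emph{confinement} if $\Delta_V$
has a linearly rising lower bound independent of $V$, and they
conjectured that QCD has this property. They later argued that it holds
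in a strong-coupling region of gauge-Higgs theory \cite{GM2}, and related
its loss to a spin-glass transition \cite{GM3}. We know of no proof for
dynamical quarks. With light quarks the usual cluster expansions are not
available even at strong coupling, since the theory need not have a gap.

In this report we prove the conjecture for strongly coupled Hamiltonian
lattice QCD. If $R$ is the lattice distance between the sources and
$\sigma=\frac12g^2C_2(F)$, we find
\begin{equation}
(1-2\theta)\,\sigma R\le\inf_{V\ {\rm unitary}}\Delta_V\le\sigma R ,
\qquad
\left(\tfrac12-\theta\right)\sigma R\le\inf_{V}\Delta_V\le\sigma R .
\label{summary}
\end{equation}
Here $\theta$ is explicit and tends to zero as $g\to\infty$, uniformly in
$R$, the volume, $N$, the quark masses and the chemical potentials. The
second pair of bounds assumes a $CT$-invariant vacuum. This covers, at
zero chemical potential, Wilson quarks of any mass and massless staggered
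quarks. In Sec.~II we introduce the dressed states and associate with
each of them a state without sources. In Sec.~III we show that the two
states cannot both have low energy. There we also show that the static
potential is bounded, and that a restriction on the couplings is
necessary.

The proof borrows three ideas. One is the IMS localization method
\cite{Simon}. Another is the observation, from the decoding of the toric
code \cite{DKLP}, that two inequivalent flux configurations with the same
endpoints must together cover a long path; decoders have also been used
to define emergent one-form symmetries \cite{LXPK}. The third is the use
of Peierls estimates without a gap, which Yin and Lucas developed for
quantum magnets \cite{YL}. The operator inequality (\ref{flux}) and the
comparison of a dressed state with its neutral partner are, to our
knowledge, new.

\section{GAUGE-INVARIANT FIELDS}

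\subsection{The lattice theory}

In this section we define the dressed states nonperturbatively and derive
the properties which hold at every coupling. We work in a finite box of
$\mathbb Z^3$ with free boundary conditions and unit spacing. Each link
$\ell$ carries a matrix $U_\ell\in SU(N)$, $N\ge2$, and each site $v$ a
matter Hilbert space ${\cal F}_v$. A wave function $\Phi(U)$ takes its
values in ${\cal F}=\bigotimes_v{\cal F}_v$. The electric field is
$E^a_\ell=-i\nabla^a_\ell$, where $\nabla^a_\ell U_\ell=iT^aU_\ell$ and
$T^aT^a=C_2(F)=(N^2-1)/2N$. The Hamiltonian has the Kogut-Susskind form
\cite{KS}
\begin{equation}
H=H_D+\sum_XW_X ,\qquad
H_D=\frac{g^2}{2}\sum_\ell E^a_\ell E^a_\ell+\sum_vh_v . \label{ham}
\end{equation}
Every term is gauge invariant and even in the fermion fields, and we
assume only the following.

(i) The operator $h_v\ge0$ acts on ${\cal F}_v$ and annihilates a color
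singlet $s_v$ of definite fermion parity.

(ii) The label $X$ runs over links ($|X|=1$) and plaquettes ($|X|=4$).
The term $W_X$ is a bounded function of the link variables of $X$, whose
values are self-adjoint operators on the matter at the sites of $X$.

Fixing any $t>0$, we define
\begin{equation}
\sigma=\frac{g^2}{2}C_2(F),\qquad
J=\max_v\sum_{X\ni v}e^{t|X|}\|W_X\|,\qquad
\theta=\frac{6J}{\sigma}+\frac{\ln6}{t}. \label{theta}
\end{equation}
By strong coupling we shall mean $\theta<1/2$. Note that $h_v$ does not
enter this condition.

For QCD the plaquette term is
$-g^{-2}({\rm tr}\,U_p+{\rm tr}\,U_p^\dagger)$. With $N_f$ flavors of
Wilson quarks the other terms are
\begin{equation}
h_v=\psi_v^\dagger\left[(m+3)\beta-\mu\right]\psi_v+{\rm const},\qquad
W_\ell=-\tfrac12\psi_v^\dagger(\beta+i\alpha_k)U_\ell\,\psi_{v+\hat k}
+{\rm h.c.}, \label{wilson}
\end{equation}
where $m$ and $\mu$ are real diagonal flavor matrices. For staggered
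quarks $h_v=\psi_v^\dagger[(-1)^{v_1+v_2+v_3}m-\mu]\psi_v+{\rm const}$ and
$W_\ell=\pm\frac12\psi_v^\dagger U_\ell\psi_{v+\hat k}+{\rm h.c.}$ In both
cases $h_v$ is minimized by filling or emptying complete color
multiplets. This gives a singlet, so (i) holds for all $m$ and $\mu$.
Moreover $\|W_\ell\|\le2NN_f$, because $\frac12(\beta+i\alpha_k)$ has
singular values $1,1,0,0$. A site belongs to at most 6 links and 12
plaquettes, and $\sigma\ge3Ng^2/16$. For $g>1$ the choice $e^t=\sqrt g$
therefore gives
\begin{equation}
\theta\le\frac{384N_f}{g^{3/2}}+\frac{768}{g^2}+\frac{2\ln6}{\ln g},
\label{thetaqcd}
\end{equation}
which tends to zero as $g\to\infty$.

Let ${\cal H}_0$ be the space of gauge-invariant states, with all fermion
numbers allowed. Let ${\cal H}_{xy}$ be the corresponding space when a
static color index is added at $x$ and a static anticolor index at
$y\ne x$. We put $R=\sum_k|x_k-y_k|$. The vacuum $\Psi$ is any normalized
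ground state of $H$ in ${\cal H}_0$, with energy $E_{\rm vac}$. Mixtures
of ground states are allowed, and are written as vectors with a spectator
index. For a nonzero state we define
\begin{equation}
\Delta(\Phi)=\frac{\langle\Phi|H-E_{\rm vac}|\Phi\rangle}
{\langle\Phi|\Phi\rangle},
\end{equation}
understood as a quadratic form and equal to $+\infty$ outside its domain.

A \emph{dressing} is a bounded measurable $N\times N$ matrix $V(U)$ which
transforms as $V\to\Lambda(x)V\Lambda^{-1}(y)$. We regard $u=V/\sqrt N$
as a vector with $N^2$ components, whose length is
$|V|=({\rm tr}\,V^\dagger V/N)^{1/2}$. The state (\ref{state}) is then
$u\Psi\in{\cal H}_{xy}$. We assume that it is nonzero, and write
$\Delta_V=\Delta(u\Psi)$. If $\Lambda_U$ brings $U$ to a given gauge and
is fixed up to a global transformation, then
$V=\Lambda_U^{-1}(x)\Lambda_U(y)$ is a unitary dressing. The Poincar\'e,
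axial and Coulomb dressings are of this kind.

\subsection{The string dressing}

We first recall the elementary case of a single path. For a Lipschitz
dressing and any one of the derivatives $\nabla=\nabla_\ell^a$, we have at
almost every $U$
\begin{equation}
|\nabla(u\Psi)|^2=|\nabla u|^2|\Psi|^2+|u|^2|\nabla\Psi|^2
+2\,{\rm Re}\left[(\nabla u,u)(\Psi,\nabla\Psi)\right]. \label{leibniz}
\end{equation}
Let $V=U_\gamma$ be the ordered product along a self-avoiding path
$\gamma$ with $|\gamma|$ links. Then $|u|=1$, so the terms $h_v$ and $W_X$
have their vacuum expectation values. Also $(\nabla u,u)=0$, because
${\rm tr}\,T^a=0$. Finally, $\sum_a|\nabla^a_\ell u|^2$ equals $C_2(F)$
on the links of $\gamma$ and vanishes elsewhere. Hence
\begin{equation}
\Delta_{U_\gamma}=\sigma|\gamma| . \label{string}
\end{equation}
This is the linear expression of Ref.~\cite{Gaete}, with $k$ replaced by
the inverse area of a plaquette. It is exact: it has no corrections in
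the bare coupling and none from the quarks. A shortest path gives the
upper bounds in (\ref{summary}).

\subsection{General dressings}

To a general dressing we associate two further states. One is
$\bar u\Psi\in{\cal H}_{yx}$, with energy $\Delta_{V^\dagger}$. The other
is the \emph{neutral partner} $|V|\Psi$, which lies in ${\cal H}_0$
because $|V|$ is gauge invariant. We denote its energy by $\Delta_{|V|}$.
The three states have the same norm and the same expectation values of
$h_v$ and $W_X$. They also have the same reduced density matrix for the
matter,
\begin{equation}
\rho_{\rm matter}=\int dU\,|V(U)|^2\,|\Psi(U)\rangle\langle\Psi(U)| .
\label{reduced}
\end{equation}
For Lipschitz $V$ we apply (\ref{leibniz}) to $u$, $\bar u$ and $|u|$.
The cross terms cancel in the combination
\begin{equation}
|\nabla(u\Psi)|^2+|\nabla(\bar u\Psi)|^2-2|\nabla(|u|\Psi)|^2
=2\left(|\nabla u|^2-\big|\nabla|u|\big|^2\right)|\Psi|^2\ge0 ,
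\end{equation}
and therefore
\begin{equation}
2\Delta_{|V|}\le\Delta_V+\Delta_{V^\dagger}. \label{dia}
\end{equation}

The two energies on the right are often equal. We call the vacuum
\emph{$CT$ invariant} if there is an antiunitary operator $K$ on
${\cal F}$ such that $\Phi(U)\mapsto K\Phi(U)$ commutes with $H$ and with
the gauge transformations, and preserves the vacuum density matrix. The
last condition is automatic if the ground state is unique, or if we take
the uniform mixture of ground states. This map exchanges $u$ with
$\bar u$, so that
\begin{equation}
\Delta_V=\Delta_{V^\dagger}. \label{ct}
\end{equation}

Such a $K$ exists in QCD at $\mu=0$. Write the quark Hamiltonian as
$\psi^\dagger{\sf h}(U)\psi$, and suppose that ${\sf h}(U)$ anticommutes
with a color-independent diagonal matrix of signs $\epsilon_j$. Define
$K\psi_jK^{-1}=\epsilon_j\psi_j^\dagger$. Since ${\rm tr}\,{\sf h}=0$,
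this leaves $\psi^\dagger{\sf h}\psi$ unchanged. It also reverses the
color charge and, being antiunitary, commutes with the gauge
transformations. For Wilson quarks of any mass, $\epsilon$ is the fifth
Dirac matrix anticommuting with $\beta$ and the $\alpha_k$, in a basis
where it is diagonal. For massless staggered quarks it is
$(-1)^{v_1+v_2+v_3}$.

In QCD the Lipschitz condition is no restriction on bounds for
$\Delta_V$. Indeed, ${\cal F}$ is finite dimensional and $\Psi$ is smooth
by elliptic regularity. Let $\Delta_V<\infty$, and let $f$ be a smooth
function equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. The dressing
$V_\delta=f(|\Psi|/\delta)V$ lies in the Sobolev space $H^1$, because
$V_{ij}=(\Psi,V_{ij}\Psi)/|\Psi|^2$ on its support. In
$\nabla(V_\delta\Psi)$ the term containing $f'$ is bounded by a constant
times $|\nabla\Psi|$ and is supported where $\delta\le|\Psi|\le2\delta$.
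Also $\nabla(V\Psi)=0$ almost everywhere on the zero set of $\Psi$. Thus
$V_\delta\Psi\to V\Psi$ in $H^1$ as $\delta\to0$. Smoothing $V_\delta$
with the heat kernel on the links preserves its transformation law. So
$\Delta_V$ is a limit of energies of smooth dressings, and the same
sequence serves for $\Delta_{V^\dagger}$ when that is finite.

\section{INTERQUARK ENERGY}

\subsection{The energy of electric flux}

We now turn to the lower bounds, and assume $\theta<1/2$. In particular
$3J<\sigma$. The first task is to bound the energy of an arbitrary state
in terms of its electric flux.

Let $1-n_\ell$ be the projector on wave functions independent of
$U_\ell$. The $n_\ell$ commute with each other, with $H_D$ and with the
gauge transformations. Since $C_2(F)$ is the smallest nonzero Casimir
eigenvalue of $SU(N)$,
\begin{equation}
\tfrac12g^2E^a_\ell E^a_\ell\ge\sigma n_\ell . \label{casimir}
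\end{equation}
We call a link \emph{occupied} if $n_\ell=1$. We write $n$ for the pattern
of eigenvalues, and $n(A)=\sum_{\ell\in A}n_\ell$. From now on $\gamma$
runs over the self-avoiding paths from $x$ to $y$ in the box. Define
\begin{equation}
\Gamma(n)=\max_\gamma\left[n(\gamma)-\theta|\gamma|\right].
\end{equation}
We shall prove that, on each of ${\cal H}_0$, ${\cal H}_{xy}$ and
${\cal H}_{yx}$,
\begin{equation}
H-E_{\rm vac}\ge\sigma\,\Gamma(n). \label{flux}
\end{equation}
The plan is to choose a path at random, erase the flux attached to it,
and use the fact that the resulting state cannot lie below the vacuum.

\emph{Choice of the path.} Introduce the probabilities
\begin{equation}
p(\gamma|n)=Z(n)^{-1}e^{t[n(\gamma)-\theta|\gamma|]},\qquad
Z(n)=\sum_\gamma e^{t[n(\gamma)-\theta|\gamma|]}. \label{gibbs}
\end{equation}
Let $S(\gamma,n)$ consist of the sites of $\gamma$ and all sites joined to
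them by chains of occupied links. For a set of sites $S$, let $L_S$ be
the set of links with at least one end in $S$. Whether $S(\gamma,n)=S$
depends only on the values of $n$ on $L_S$. For $\alpha=(\gamma,S)$ put
\begin{equation}
\chi_\alpha(n)=p(\gamma|n)^{1/2}\;{\bf 1}\left[S(\gamma,n)=S\right],
\qquad\sum_\alpha\chi_\alpha^2=1 .
\end{equation}
Take a normalized state $\Phi$ of finite energy in one of the three
spaces, and set $\Phi_\alpha=\chi_\alpha\Phi$. These states obey the same
Gauss law as $\Phi$, and
$\langle\Phi|H_D|\Phi\rangle
=\sum_\alpha\langle\Phi_\alpha|H_D|\Phi_\alpha\rangle$.

\emph{Localization error.} Fix $X$. We call $\alpha=(\gamma,S)$
\emph{near} if $S$ contains a site of $X$, and \emph{far} otherwise. Let
$q_X=\sum_{\alpha\ {\rm near}}\chi_\alpha^2$. The operator $W_X$ commutes
with $n_\ell$ for $\ell\notin X$, so we may work in a block where all
these are fixed. If $\alpha$ is far, no link of $X$ belongs to $L_S$.
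Then $\chi_\alpha=c_\alpha Z^{-1/2}$, with $c_\alpha$ constant on the
block. As $\sum_{\rm far}c_\alpha^2=Z(1-q_X)$, it follows that
\begin{equation}
\sum_{\alpha\ {\rm far}}\chi_\alpha W_X\chi_\alpha
=\sqrt{1-q_X}\;W_X\sqrt{1-q_X}. \label{far}
\end{equation}

For the same reason, the set of paths $\gamma$ for which $S(\gamma,n)$
contains a site of $X$ is the same throughout the block. The function
$q_X$ is the total probability of this set. Let $n,n'$ be two patterns in
the block, with $j$ links occupied only in $n$ and $j'$ only in $n'$.
Each weight in (\ref{gibbs}) is at most $e^{tj}$ times larger for $n$ than
for $n'$, and $Z(n')\le e^{tj'}Z(n)$. Since $j+j'\le|X|$, we get
$q_X(n)\le e^{t|X|}q_X(n')$.

Now $0\le1-\sqrt{1-q_X}\le q_X$. So on the block the operator (\ref{far})
differs from $W_X$ in norm by at most $2\|W_X\|\max q_X$, and
$\max q_X\le e^{t|X|}q_X$. We have obtained the operator inequality
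\begin{equation}
W_X\ge\sum_{\alpha\ {\rm far}}\chi_\alpha W_X\chi_\alpha
-2e^{t|X|}\|W_X\|\,q_X . \label{ims}
\end{equation}

\emph{Erasure of the flux.} From $|\Phi_\alpha\rangle\langle\Phi_\alpha|$
trace out the links in $L_S$, the matter in $S$, and any static indices.
Then put the constant wave function on each link of $L_S$ and the singlet
$s_v$ on each site of $S$. Call the result $\rho_\alpha$; its trace is
$\|\Phi_\alpha\|^2$. With fermions we order the modes so that those in $S$
come last. Even operators inside or outside $S$ then act on one tensor
factor only, and the partial trace has its usual meaning.

The density matrix $\rho_\alpha$ is supported in ${\cal H}_0$. At a site
of $S$ this is clear, since the matter and all adjacent links are
singlets. A site outside $S$ carries no static source, because
$x,y\in S$. Any link joining it to $S$ is unoccupied in $\Phi_\alpha$, by
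the definition of $S$. Its Gauss law in $\Phi_\alpha$ thus involves only
variables which were not erased, and remains true in $\rho_\alpha$.
Consequently
\begin{equation}
\sum_\alpha{\rm tr}(\rho_\alpha H)\ge E_{\rm vac}. \label{variational}
\end{equation}

Let us compare the energies before and after the erasure. By
(\ref{casimir}) and assumption (i),
\begin{equation}
\langle\Phi_\alpha|H_D|\Phi_\alpha\rangle\ge{\rm tr}(\rho_\alpha H_D)
+\sigma\langle\Phi_\alpha|n(L_S)|\Phi_\alpha\rangle .
\end{equation}
If $\alpha$ is far from $X$, then
${\rm tr}(\rho_\alpha W_X)=\langle\Phi_\alpha|W_X|\Phi_\alpha\rangle$. If
it is near, then ${\rm tr}(\rho_\alpha W_X)\le\|W_X\|\,\|\Phi_\alpha\|^2$.
Together with (\ref{ims}) this gives
\begin{equation}
\langle\Phi|W_X|\Phi\rangle\ge\sum_\alpha{\rm tr}(\rho_\alpha W_X)
-3e^{t|X|}\|W_X\|\sum_{\alpha\ {\rm near}}\|\Phi_\alpha\|^2 .
\end{equation}
For a given $S$, the sum of $e^{t|X|}\|W_X\|$ over all $X$ with a site in
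$S$ is at most $J|S|$. Adding all the terms, we find
\begin{equation}
\langle\Phi|H|\Phi\rangle\ge\sum_\alpha{\rm tr}(\rho_\alpha H)
+\sum_\alpha\langle\Phi_\alpha|\,\sigma n(L_S)-3J|S|\,|\Phi_\alpha\rangle .
\label{erase}
\end{equation}

The sites of $S$ which are not on $\gamma$ can be added one at a time,
each through a new occupied link outside $\gamma$. Hence
$|S|\le|\gamma|+1+n(L_S)-n(\gamma)$. Using $3J<\sigma$ and $|\gamma|\ge1$,
we get $\sigma n(L_S)-3J|S|\ge\sigma n(\gamma)-6J|\gamma|$. Equations
(\ref{variational}) and (\ref{erase}) now yield
\begin{equation}
H-E_{\rm vac}\ge\sigma\sum_\gamma p(\gamma|n)
\left[n(\gamma)-\frac{6J}{\sigma}|\gamma|\right]. \label{average}
\end{equation}

\emph{Entropy of the paths.} No self-avoiding path from $x$ to $y$ is an
initial segment of another. The events that a simple random walk begins
with $\gamma$ are therefore disjoint, and $\sum_\gamma6^{-|\gamma|}\le1$.
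By the Gibbs inequality,
$-\sum_\gamma p\ln p\le\ln6\,\sum_\gamma p\,|\gamma|$. Thus
\begin{equation}
\Gamma(n)\le\frac{\ln Z}{t}
=\sum_\gamma p\left[n(\gamma)-\theta|\gamma|-\frac{\ln p}{t}\right]
\le\sum_\gamma p\left[n(\gamma)-\left(\theta-\frac{\ln6}{t}\right)
|\gamma|\right].
\end{equation}
By (\ref{theta}) the last sum is the one in (\ref{average}). This proves
(\ref{flux}).

\subsection{The linear bound}

By itself (\ref{flux}) does not confine the sources, since their flux can
end on nearby quarks. The additional information we need is
Eq.~(\ref{reduced}): a dressed state contains the same matter as its
neutral partner.

Let $z=e^{2\pi i/N}$. The operation $U_\ell\to zU_\ell$ has eigenvalues
$z^{e_\ell}$, which define the center flux $e_\ell\in\mathbb Z_N$. Note
that $n_\ell=0$ implies $e_\ell=0$. The gauge transformation
$\Lambda(v)=z$ acts on ${\cal F}_v$ with eigenvalues $z^{\nu_v}$, which
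define the $N$-ality of the matter. The variables $n$, $e$ and $\nu$
commute, and so have a joint probability distribution in any state. With
suitable sign conventions, Gauss's law implies, modulo $N$,
\begin{equation}
({\rm div}\,e)_v=\nu_v\quad\mbox{in }{\cal H}_0,\qquad
({\rm div}\,e)_v=\nu_v+\delta_{vx}-\delta_{vy}\quad
\mbox{in }{\cal H}_{xy}. \label{gauss}
\end{equation}

Consider any two normalized states $\Phi\in{\cal H}_{xy}$ and
$\Phi'\in{\cal H}_0$ in which $\nu$ has the same distribution. Draw $\nu$
from this distribution. Then draw $(n,e)$ and $(n',e')$ from the
conditional distributions in $\Phi$ and $\Phi'$. By (\ref{gauss}),
\begin{equation}
{\rm div}(e-e')_v=\delta_{vx}-\delta_{vy}\pmod N .
\end{equation}
Sum this over the sites connected to $x$ by links on which $e\ne e'$. The
left side gives zero, so $y$ must be one of these sites. There is
therefore a self-avoiding path $\gamma$ from $x$ to $y$ on every link of
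which $n_\ell+n'_\ell\ge1$. It follows that
\begin{equation}
\Gamma(n)+\Gamma(n')\ge n(\gamma)+n'(\gamma)-2\theta|\gamma|
\ge(1-2\theta)R .
\end{equation}
Taking the average and applying (\ref{flux}) to both states, we obtain
\begin{equation}
\Delta(\Phi)+\Delta(\Phi')\ge(1-2\theta)\,\sigma R . \label{two}
\end{equation}

By (\ref{reduced}), we may take $\Phi$ and $\Phi'$ proportional to $u\Psi$
and $|V|\Psi$. If $V$ is unitary, then $\Phi'$ is the vacuum and
$\Delta(\Phi')=0$. For a general Lipschitz $V$, we add the inequalities
(\ref{two}) for $V$ and for $V^\dagger$, and eliminate $\Delta_{|V|}$ by
(\ref{dia}). If the vacuum is $CT$ invariant we then use (\ref{ct}). In
this way we arrive at the main result.

\emph{For every Hamiltonian (\ref{ham}) satisfying (i), (ii) and
$\theta<1/2$, in every box and at every separation,}
\begin{align}
\Delta_V&\ge(1-2\theta)\,\sigma R
&&\mbox{for every unitary dressing,}\label{mainA}\\
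\Delta_V+\Delta_{V^\dagger}&\ge(1-2\theta)\,\sigma R
&&\mbox{for every Lipschitz dressing,}\label{mainB}\\
\Delta_V&\ge\left(\tfrac12-\theta\right)\sigma R
&&\mbox{for every Lipschitz dressing, if the vacuum is $CT$ invariant.}
\label{mainC}
\end{align}
\emph{In QCD the word ``Lipschitz'' may be omitted.}

The last assertion follows from the approximation in Sec.~II\,C. With
(\ref{thetaqcd}) and (\ref{string}) this establishes (\ref{summary}), and
(\ref{mainC}) is the $S_c$ confinement property of Ref.~\cite{GM1}. The
bound (\ref{mainA}) holds for any gauge condition and any choice of Gribov
copies, also at finite density. Its proof applies equally to an isometry
from ${\cal H}_0$ to ${\cal H}_{xy}$ which depends on the electric field,
provided that it does not act on the matter.

\subsection{String breaking and the Higgs regime}

It is useful to check that this linear growth coexists with screening.
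Suppose, as in QCD, that each ${\cal F}_v$ contains a fundamental and an
antifundamental multiplet on which $h_v\le m_*$. Repeat the derivation of
(\ref{erase}) for $\Phi=\Psi$, with $\gamma$ replaced by the two-point set
$\{x,y\}$. Now $p=1$ and $|S|\le2+n(L_S)$, so the last sum in
(\ref{erase}) is at least $-6J$. In $\rho_\alpha$ replace $s_x$ and $s_y$
by the singlets formed from these multiplets and the static sources. This
adds at most $2m_*$ to the energy $H_D$ and leaves the estimates of $W_X$
intact. The sum $\sum_\alpha\rho_\alpha$ is now a normalized state in
${\cal H}_{xy}$, and we conclude that
\begin{equation}
\inf_{\Phi\in{\cal H}_{xy}}\Delta(\Phi)\le2m_*+6J
\end{equation}
for all $R$. Thus the string does break, but at large $R$ no state of the
form (\ref{state}) covered by the main result describes the broken
string.

Next we show that some restriction on the hopping term is needed. The
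loss of $S_c$ confinement in the Higgs regime was found numerically in
Ref.~\cite{GM1}, and the following example makes it rigorous. Take a Higgs
field $\phi_v\in SU(N)$, with $h_v=0$, no plaquette term, and
\begin{equation}
W_\ell=-\kappa\,{\rm Re\,tr}\,Y_\ell,\qquad
Y_\ell=\phi_v^\dagger U_\ell\,\phi_{v+\hat k}.
\end{equation}
Gauge-invariant states are functions of the $Y_\ell$, in terms of which
$H$ is a sum of one-link operators. The vacuum is $\prod_\ell\omega(Y_\ell)$,
where $\omega>0$ is the one-link ground state. It is unique, gapped and
analytic in $\kappa$, in keeping with Ref.~\cite{FS}. It is also $CT$
invariant, with $K$ the complex conjugation. Taking $t=8$, we see that
(\ref{mainC}) holds with $\theta<1/2$ when $\kappa/g^2$ is small.

In this vacuum the $Y_\ell$ are independent. Since $\omega$ is invariant
under conjugation and inversion, their mean is $\lambda$ times the unit
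matrix, with $\lambda$ real. A one-link trial function concentrated near
the identity shows that $\lambda\to1$ as $\kappa/g^2\to\infty$.

For large $\kappa$ we average Wilson lines over random paths, following
the method of Refs.~\cite{AMMSS,GS}. Benjamini, Pemantle and Peres
\cite{BPP} proved that there is a probability measure on infinite paths
from the origin of $\mathbb Z^3$, with steps $\hat1,\hat2,\hat3$, with the
following property. The number $I$ of links shared by two independent
samples satisfies ${\rm Prob}(I\ge j)\le C\eta^j$, for some $C$ and some
$\eta<1$.

Follow the first $r$ steps $\hat k_1,\dots,\hat k_r$ of such a path. Then,
for $j=r,\dots,1$, take one step in direction $k_j+1$ and one in direction
$k_j+2$, modulo 3. The resulting path $\gamma$ joins $x=0$ to $y=(r,r,r)$
and has length $R=3r$. If $w_j$ is the position of the original path after
$j$ steps, the $j$th pair of steps runs from $w_j+(r-j)(1,1,1)$ to
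$w_{j-1}+(r-j+1)(1,1,1)$. Either link of the pair thus determines the
$j$th link of the original path. Two of the new paths can share a link
only at the same step, so they share $I'\le3I$ links.

Let $\pi$ be the law of $\gamma$, and take
$V=\sum_\gamma\pi(\gamma)U_\gamma$. Since $\Psi$ is real, (\ref{leibniz})
and the eigenvalue equation give
\begin{equation}
\Delta_V=\frac{g^2}{2}\,
\frac{\sum_{\ell,a}\langle|\nabla_\ell^au|^2\rangle}{\langle|u|^2\rangle},
\end{equation}
with vacuum averages. In both averages we may replace $U_\gamma$ by the
ordered product $\phi_x^\dagger U_\gamma\phi_y$ of the $Y_\ell$. For a pair
of paths, each link which is not shared averages to $\lambda$. The shared
links occur in the same order and then cancel. The pair therefore
contributes $\lambda^{2(R-I')}$ to the denominator and
$C_2(F)\,I'\lambda^{2(R-I')}$ to the sum in the numerator. For
$0<\lambda\le1$ we obtain
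\begin{equation}
\Delta_V=\sigma\,\frac{\mathbb E\,[I'\lambda^{-2I'}]}
{\mathbb E\,[\lambda^{-2I'}]}
\le3\sigma\,\mathbb E\,[I\lambda^{-6I}] .
\end{equation}
The right side does not depend on $R$, and it is finite once
$\lambda^6>\eta$. So $S_c$ confinement holds for small $\kappa/g^2$ and
fails for large $\kappa/g^2$, with no singularity of the vacuum in
between.

We close with the limits of these results. They concern strong bare
coupling and say nothing about the continuum limit. We have not optimized
the constants, and (\ref{thetaqcd}) falls below $1/2$ only for $g$ of
order $10^3$. We do not know whether the factor of two between
(\ref{mainA}) and (\ref{mainC}) can be removed. Without $CT$ invariance,
as at nonzero baryon chemical potential or for massive staggered quarks,
nonunitary dressings are controlled only through the sum (\ref{mainB}).

\end{document}
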